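\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\der}{\Rightarrow^*}

\title{Approximating Edit Distance to Every Visibly Pushdown Language\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which context-free languages can a corrupted string be repaired in near-linear time, using not many more edits than necessary? Saha (FOCS 2014) gave such an algorithm for the Dyck language and asked which other grammars admit one. We show that \emph{every visibly pushdown language} does. For each fixed language in this class and each $\epsilon>0$, we find in $O(n^{1+\epsilon})$ expected time a repair within a factor $(\log n)^{O(1/\epsilon)}$ of optimal. The class includes the tag encodings of all regular tree languages, so a document can be repaired against a schema as well as made well-formed. The best previous algorithms we know for this class with a subpolynomial factor were those for general grammars, which take matrix multiplication time $\tilde O(n^\omega)$.

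We also show that the result does not extend to all deterministic context-free languages, although they too can be parsed in linear time. There is a fixed language, accepted by a real-time deterministic pushdown automaton, for which an $n^\delta$-approximation requires time $n^{(1-2\delta)\omega-o(1)}$ under the $k$-Clique Hypothesis. For subpolynomial factors, deterministic languages are therefore as hard as general ones.
\end{abstract}

\section{Introduction}

Fix a nonempty language $L$. The \emph{language edit distance} $\ed(w,L)$ of a string $w$ of length $n$ is the least number of insertions, deletions and substitutions that turn $w$ into a member of $L$. It can be computed in linear time when $L$ is regular \cite{wag} and in cubic time when $L$ is context-free \cite{ap}. Matrix multiplication improves the latter to $\tilde O(n^{(3+\omega)/2})$ \cite{bgsv,cdxz}, and to $\tilde O(n^\omega)$ for a $(1+\epsilon)$-approximation \cite{saha15}.

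Saha \cite{saha14} showed that one important case is far easier to approximate. For the Dyck language of balanced parentheses, a polylogarithmic factor can be reached in near-linear time. Her paper closes by asking for the class of grammars to which this extends. It cannot be all of them under standard assumptions: any multiplicative approximation decides membership, and context-free membership needs time $n^{\omega-o(1)}$ under the $k$-Clique Hypothesis \cite{abv}. That argument says nothing about the languages used in practice, which are designed to be parsed in linear time.

Two standard classes of such languages lie above the Dyck language. The \emph{visibly pushdown}, or input-driven, languages \cite{meh,am} are those where the letter being read dictates whether the automaton pushes or pops. They include the valid documents of any DTD or other regular tree schema, and the traces of recursive finite-state programs. The \emph{deterministic} context-free languages form a larger class, generated by the LR($k$) grammars.

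We answer Saha's question for both classes. Every visibly pushdown language has a $(\log n)^{O(1/\epsilon)}$-approximation in time $O(n^{1+\epsilon})$, the guarantee that \cite{saha14} obtained for the Dyck language alone (Theorem~\ref{thm:main}). Some deterministic language has no $n^{o(1)}$-approximation in time $O(n^{\omega-\epsilon})$, unless the $k$-Clique Hypothesis fails (Theorem~\ref{thm:hard}). The exponent of subpolynomial approximation is thus $1$ for the first class and, conditionally, $\omega$ for the second.

\subsection{Related Work}

Kouck\'y and Saks \cite{ks} reduce Dyck edit distance to string edit distance with an $O(\log n)$ loss. Together with the algorithm of Andoni and Nosatzki \cite{an}, this gives an $O(\log n)$-approximation in time $n^{1+\epsilon}$; see also \cite{dghks}. Das, Kociumaka and Saha \cite{dks} reach a constant factor in subquadratic time. Exact computation is Clique-hard already for the Dyck language \cite{abv}. For two strings, a recent preprint \cite{oai} gives a $(1+\epsilon)$-approximation in almost-linear time. For two trees, Hu, Kociumaka, Nogler and Saha \cite{hkns} recently obtained the trade-off of our Theorem~\ref{thm:main}. These works concern one particular language or the distance between two given objects. We do not improve their ratios.

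For classes of grammars, approximations faster than $n^\omega$ have had additive error \cite{saha17,js}. The closest work on visibly pushdown languages is the streaming property tester of Fran\c{c}ois, Magniez, de Rougemont and Serre \cite{fmrs}, which separates distance $0$ from distance $\epsilon n$.

We borrow several tools. Cutting a nested word into logarithmically many layers of single peaks appears in \cite{saha14,fmrs,ks}. The tree distance and precision sampling are due to Andoni, Krauthgamer and Onak \cite{ako}, and we use the threshold form of their estimator given in \cite[Section~3]{oai}. Following a run through the strongly connected components of an automaton is standard in testing and repair \cite{akns,bpr}. Our description of downward closures is Courcelle's \cite{cou}. Selecting three cliques and comparing them on a stack is the starting point of \cite{abv}.

\subsection{Techniques \& Roadmap}

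\begin{definition}
Let the alphabet be partitioned into \emph{calls}, \emph{returns} and \emph{internal} letters. A \emph{visibly pushdown automaton} is a nondeterministic finite automaton with a stack. It pushes one symbol on a call, pops one on a return (or observes that the stack is empty), and ignores the stack on an internal letter. It accepts by final state. A return and the call whose symbol it pops are \emph{partners}. A word is \emph{well-matched} if all its calls and returns have partners.
\end{definition}

We write $\ind$ for the distance using insertions and deletions only, so $\ed\le\ind\le2\,\ed$. The language is fixed, and constants may depend on it.

Two things go wrong when the Dyck reductions are tried on a general automaton. First, whether a call may be paired with a return depends on states passed along the whole nesting, and the pairing relation need not resemble equality. So the subproblems are not string edit distances. Second, the subproblems cannot be repaired separately. For $L=\{c^jr^j:j\ge0\}$, both halves of $c^nr^nc^nr^n$ are in $L$, but the whole word is at distance $\Omega(n)$ from $L$.

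\subsubsection*{A Basic Algorithm (Section~\ref{sec:align})}

The first difficulty leads to the following problem.

\begin{definition}
An \emph{alignment instance} of size $m$ consists of relations $R_{ij}\subseteq C\times C$, $1\le i,j\le m$, on a set $C$ of constant size, each computable in $O(1)$ time. A \emph{segment} is a sequence of cells $(i,j),(i+1,j+1),\dots,(i+h,j+h)$. It is \emph{consistent} if the composition of its relations is nonempty. An \emph{alignment} is a list of consistent segments, each lying strictly after the previous one in both coordinates. Its \emph{cost} is the number of segments plus the number of uncovered rows and columns.
\end{definition}

An inconsistency may be visible only across a long segment, so sampling single cells does not work. We add a consistency term at every scale of the tree distance of \cite{ako}.

\begin{theorem}\label{thm:align}
Let $m\le n$ and $2\le b\le n$. With probability at least $1-n^{-3}$, one can find an alignment within a factor $O(b^2\log n)$ of optimal. The expected time is $m\,b^2(\log n)^{O(\log_b n)}$.
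\end{theorem}

\subsubsection*{A Refined Algorithm (Section~\ref{sec:spine})}

For the second difficulty, we repair a factor of the input into a \emph{list} of valid fragments. Whether such a list can be completed to a valid word depends only on an element of a finite monoid, its \emph{type}. When it can be completed, $O(1)$ insertions per fragment suffice. A long chain of nested pairs then becomes a shortest path problem whose states are types and nonterminals. Inside one strongly connected component of states, this problem splits into an alignment instance and a sum of costs already computed for the side subtrees. The approximation loss applies only to the alignment, and so it does not compound from one layer to the next.

\subsubsection*{The Main Algorithm (Section~\ref{sec:main})}

Running the refined algorithm on the heavy paths of the input gives a general reduction.

\begin{theorem}\label{thm:red}
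Suppose that alignment instances of size $m\le n$ can be solved within a factor $\beta\ge1$ in time $\alpha m$. Then, for every nonempty visibly pushdown language $L$, a string $w$ of length $O(n)$ whose nesting depth is at most $n$ can be repaired into some $z\in L$ with $\ed(w,z)=O(\beta\log^2n)\cdot\ed(w,L)$ in time $O(\alpha n\log n)$.
\end{theorem}

Here the nesting depth is measured after the padding of Lemma~\ref{lem:pad}. It is at most $|w|+1$.

\begin{theorem}\label{thm:main}
Let $L$ be a nonempty visibly pushdown language and $\epsilon>0$. There is an algorithm that, given $w$ of length $n$, returns a word $z\in L$ in expected time $O(n^{1+\epsilon})$ such that, with probability $1-O(1/n)$,
\[\ed(w,z)\le(\log n)^{O(1/\epsilon)}\cdot\ed(w,L).\]
Alternatively, the factor $2^{O(\sqrt{\log n\log\log n})}$ is achieved in expected time $n\cdot2^{O(\sqrt{\log n\log\log n})}$.
\end{theorem}

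\subsubsection*{Deterministic Languages (Section~\ref{sec:hard})}

One edit can supply a deterministic automaton with one guess, but a failed check can usually be forged with $O(1)$ further edits. We store each guess in a counter, which an edit can change only by one, and use it to repeat every check many times. The $k$-Clique Hypothesis states that there are no constants $k\ge3$ and $\epsilon>0$ for which $k$-cliques in $\nu$-vertex graphs can be detected in time $O(\nu^{\omega k/3-\epsilon})$, even with randomization.

\begin{theorem}\label{thm:hard}
There is a language $L^*$, accepted by a real-time deterministic pushdown automaton, with the following property. Let $0<\delta<1/2$ and $c\ge1$. If $\ed(w,L^*)$ can be estimated within a factor $n^\delta$ in time $O(n^c)$, then for every $t$, $3t$-cliques can be detected in time $O(\nu^{ct/(1-2\delta)+2c})$. Hence $c\ge(1-2\delta)\omega$ under the $k$-Clique Hypothesis.
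\end{theorem}

\section{Analysis of the Basic Algorithm}\label{sec:align}

We use two facts about consistency. A part of a consistent segment is consistent, and a segment of length $h$ can be tested in $O(h)$ time.

Build a tree on the rows. The root has the interval $[1,m]$. A node $v$ with interval $I_v$, $|I_v|>1$, is split as evenly as possible among $\min(b,|I_v|)$ children. The depth is at most $D=\lceil\log_bn\rceil$. For an integer \emph{shift} $s$, let $\chi_v(s)=0$ if the cells $(i,i+s)$, $i\in I_v$, lie in the grid and form a consistent segment. Otherwise let $\chi_v(s)=1$. Define
\begin{equation}\label{eq:T}
T_v(s)=\chi_v(s)+\sum_{u\text{ child of }v}\ \min_{s'}\bigl(T_u(s')+|s-s'|\bigr).
\end{equation}
Giving every descendant the shift $s$ shows that $T_v(s)\le2|I_v|$, and that $T_v(s)=0$ if $\chi_v(s)=0$. Let $OPT\ge1$ be the optimal alignment cost.

\begin{lemma}\label{lem:T}
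$T_{\rm root}(0)\le(b+1)(D+1)\,OPT$.
\end{lemma}
\begin{proof}
View an optimal alignment as a lattice path from $(0,0)$ to $(m,m)$, with a diagonal step for each cell and a horizontal or vertical step for each uncovered row or column. For a node $v$ other than the root, consider the part of the path from the step that consumes the first row of $I_v$ to the step that consumes the last. Let $s_v$ be the value of $j-i$ at the start $(i,j)$ of this part. Let $e_v$ count its steps that are non-diagonal or begin a segment.

If $e_v=0$, the part lies in one segment, so $\chi_v(s_v)=0$. Each child $u$ has $|s_u-s_v|\le e_v$. With these shifts, $v$ contributes at most $(b+1)e_v$ to the unfolding of \eqref{eq:T}. The numbers $e_v$ at one depth sum to at most $OPT$. The root, with shift $0$, contributes at most $1+b\cdot OPT$.
\end{proof}

\subsection{Estimating the Tree Distance}

For an interval $S$ of integers, let $T^S\ge T$ be defined by \eqref{eq:T} with all shifts restricted to $S$. Put $\gamma=1/(30D^2)$ and $Q=\lceil c_0\gamma^{-1}\log n\rceil$, for a large constant $c_0$. Let $\eta_h=((1+\gamma)/(1-\gamma))^h$ and $\eta=\eta_D$. Then $\eta^2\le1+1/(4D)$.

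The procedure {\sc Estimate}$(v,\sigma)$ returns a function $\hat T_v$ on $S$.
\begin{enumerate}
\item If $\sigma\ge2|I_v|$, return the zero function, without writing it out.
\item If $\sigma<3$, compute $\hat\chi=\chi_v$ on $S$. Otherwise let $\hat\chi=0$.
\item Let $r=\sigma/Q$. For each child $u$, draw $\theta_u$ uniformly from $\{r/b,2r/b,\dots,r\}$ and compute $\hat T_u=\textsc{Estimate}(u,\gamma\theta_u)$. By two linear sweeps, compute $\hat a_u(s)=\min_{s'\in S}(\hat T_u(s')+|s-s'|)$.
\item Return $\hat\chi(s)+\sum_u\phi_u(\hat a_u(s))$, where $\phi_u(x)=0$ for $x<\theta_u$ and $\phi_u(x)=\max(x,r)$ otherwise.
\end{enumerate}

\begin{lemma}\label{lem:est}
Let $|S|=O(n)$. With probability at least $1-n^{-10}$, all $s\in S$ satisfy
\[T^S_v(s)/\eta-\sigma\le\hat T_v(s)\le\eta\,T^S_v(s)+\sigma.\]
The expected time is $O(1+bD\Lambda^D|S||I_v|/\sigma)$, where $\Lambda=(\log n)^{O(1)}$.
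\end{lemma}
\begin{proof}
First fix a call and nonnegative numbers $x_u$, one per child, with sum $V$. If $x_u\ge r$, then $\phi_u(x_u)=x_u$. Otherwise $\phi_u(x_u)$ is $r$ times a Bernoulli variable and has mean in $[x_u-r/b,x_u]$. So $Z=\sum_u\phi_u(x_u)$ has mean in $[V-r,V]$. For $y=\gamma V+\sigma/3$, the Chernoff bound gives
\[\Pr[|Z-\mathbb EZ|>y]\le2\exp\Bigl(-\frac{y^2}{r(2V+y)}\Bigr)\le2e^{-\gamma Q/9}.\]
Since $r\le\sigma/3$, outside this event
\begin{equation}\label{eq:conc}|Z-V|\le\gamma V+2\sigma/3.\end{equation}

For a node of height $h$ and a shift $s$, let
\[a_u=\min_{s'\in S}(T^S_u(s')+|s-s'|),\qquad a_u^-=\frac{a_u}{\eta_{h-1}(1+\gamma)},\qquad a_u^+=\frac{\eta_{h-1}a_u}{1-\gamma}.\]
These numbers do not depend on any random choice. By a union bound over nodes and shifts, we may assume \eqref{eq:conc} for both lists $(a_u^-)$ and $(a_u^+)$ in every call.

We prove the claimed inequalities with $\eta_h$ in place of $\eta$, by induction on $h$. They hold in Step~1 because $T^S_v\le2|I_v|$, and at a leaf that passes Step~1 because its value is exact. Otherwise the induction hypothesis gives
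\[a_u/\eta_{h-1}-\gamma\theta_u\le\hat a_u(s)\le\eta_{h-1}a_u+\gamma\theta_u.\]
If $a_u^-\ge\theta_u$, the first inequality yields $\hat a_u(s)\ge a_u^-$. If $\hat a_u(s)\ge\theta_u$, the second yields $\hat a_u(s)\le a_u^+$. As $\phi_u$ is nondecreasing, in all cases $\phi_u(a_u^-)\le\phi_u(\hat a_u(s))\le\phi_u(a_u^+)$. Now apply \eqref{eq:conc} and $0\le\chi_v-\hat\chi\le\sigma/3$.

A call at a node $u$ with precision $\sigma_u$ passes Step~1 only if $\sigma_u<2|I_u|$. Its own work is then $O(b|S||I_u|/\sigma_u)$, and this includes Step~2. Passing to a child multiplies the expectation of $1/\sigma_u$ by $(Q/\gamma)\sum_{j\le b}1/j=:\Lambda$. Summing over the $D+1$ levels gives the time bound.
\end{proof}

\subsection{Constructing the Alignment}

The procedure {\sc Solve}$(v,s)$ stops if $v$ is a leaf or $\chi_v(s)=0$. Otherwise it tries every power of two $K\le4|I_v|$. For each, it runs {\sc Estimate} on all children $u$, with $S=[s-K,s+K]$ and $\sigma=K/(12bD)$, and sets $U_u=\eta(\hat T_u+\sigma)$. It chooses $K$ and shifts $s_u\in S$ minimizing $\sum_u(U_u(s_u)+|s-s_u|)$, and calls {\sc Solve}$(u,s_u)$ on every child.

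\begin{proof}[Proof of Theorem~\ref{thm:align}]
Run {\sc Solve}$({\rm root},0)$ and assume that all estimates are accurate. Then $T_u\le U_u\le\eta^2T^S_u+2\eta\sigma$ for every $K$. Consider the $K$ with $T_v(s)\le K<2T_v(s)$. An optimal choice of shifts below $v$ stays within $T_v(s)$ of $s$, so $T^S_v(s)=T_v(s)$. The shifts chosen by {\sc Solve} therefore satisfy
\[1+\sum_u\bigl(T_u(s_u)+|s-s_u|\bigr)\le\eta^2T_v(s)+2\eta b\sigma\le(1+1/D)\,T_v(s).\]
Let $P$ be the number of visited nodes with $\chi=1$, plus the sum of the shift differences along visited edges. By induction, $P\le(1+1/D)^DT_{\rm root}(0)\le3T_{\rm root}(0)$.

The nodes at which {\sc Solve} stops partition the rows, and there are at most $1+bP$ of them. Give each row $i$ the shift $s(i)$ of its node. A traversal of the tree shows that $\sum_i|s(i+1)-s(i)|\le2P$. Call row $i$ a \emph{record} if $i+s(i)$ exceeds $i'+s(i')$ for all $i'<i$. The gap $\max_{i'\le i}(i'+s(i'))-(i+s(i))$ is nonnegative and is zero at a record. At any other row it changes by $s(i-1)-s(i)-1$. Hence at most $2P$ rows are not records.

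Keep the cell $(i,i+s(i))$ for every record $i$ whose node has $\chi=0$. The records of a node form a suffix of it, so this is an alignment with at most $1+bP$ segments. It misses at most $3P$ rows and equally many columns. By Lemma~\ref{lem:T}, its cost is $O(b^2D)\cdot OPT$.

In every call made by {\sc Solve} we have $|S|/\sigma=O(bD)$ and $|S|=O(|I_v|)$. Summing Lemma~\ref{lem:est} over all nodes and all $K$ bounds the expected time by $m\,b^2\Lambda^D(\log n)^{O(1)}$.
\end{proof}

\section{Analysis of the Refined Algorithm}\label{sec:spine}

In this section $L$ consists of well-matched words, and we fix an automaton for it. A run assigns to each well-matched factor a \emph{state pair}, formed by the states before and after it. Let $N$ be the set of pairs $A=(p,q)$ for which the set $L(A)$ of well-matched words leading from $p$ to $q$ is nonempty.

The sets $L(A)$ are generated by the usual grammar with nonterminals $N$. Its rules are $(p,p)\to\varepsilon$ and $(p,q)\to(p,p')(p',q)$, together with $(p,q)\to a$ for internal moves and $(p,q)\to c\,(p',q')\,r$ for a push and a pop of the same symbol. Induction on the nesting gives the following.

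\medskip\noindent{\bf Abstraction.} Take a run on a well-matched word with state pair $A$. Replacing any disjoint well-matched factors by their state pairs yields a sentential form of $A$.

\subsection{Types}

Let $\dn A$ be the set of words over $N$ that are subsequences of sentential forms of $A$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:down}
Each $\dn A$ is regular. There is a constant $\kappa_0$ such that, given $B_1\cdots B_h\in\dn A$, one can find in $O(h+1)$ time terminal words $x_0,\dots,x_h$, of total length at most $\kappa_0(h+1)$, with $A\der x_0B_1x_1\cdots B_hx_h$.
\end{lemma}

So there is a morphism $\tau$ from $N^*$ onto a finite monoid $\M$ that determines membership in every $\dn A$. We call the elements of $\M$ \emph{types}, and say that $\mu$ \emph{fits} $A$ if $\tau^{-1}(\mu)\subseteq\dn A$.

\begin{definition}
For a word $u$ and $A\in N$, let $\cost_A(u)=\ind(u,L(A))$. For a type $\mu$, let $\cost_\mu(u)$ be the minimum of $\ind(u,z_1\cdots z_h)+\kappa_0h$ over all lists of words $z_i\in L(B_i)$, $h\ge0$, with $\tau(B_1\cdots B_h)=\mu$.
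\end{definition}

From now on, a \emph{state} is an element of $\Q=N\sqcup\M$. Let $\leadsto$ be the reflexive and transitive closure of the following edges:
\[A\to\tau(A),\qquad \mu\to A\ \text{ if $\mu$ fits $A$},\qquad \mu\to\lambda\mu\rho\ \text{ for all }\lambda,\rho\in\M.\]
A \emph{component} is a class of mutually reachable states. Since $\tau(A)$ fits $A$, the states $A$ and $\tau(A)$ lie in the same component.

\begin{lemma}\label{lem:rules}
There is a constant $\kappa\ge\kappa_0$ such that:
\begin{enumerate}
\item $\cost_{\lambda\mu}(uv)\le\cost_\lambda(u)+\cost_\mu(v)$;
\item $\cost_A(xuy)\le\cost_B(u)$ if $A\der xBy$;
\item $\cost_{q'}(u)\le\cost_q(u)+\kappa$ if $q\leadsto q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, concatenate the lists. For the second, substitute into the derivation. For the third, it suffices to check a single edge, as shortest paths have bounded length. The edge $A\to\tau(A)$ forms a list of one word and adds $\kappa_0$. The edge $\mu\to A$ inserts at most $\kappa_0(h+1)$ letters by Lemma~\ref{lem:down}, and $\kappa_0h$ of these are already paid for. The edge $\mu\to\lambda\mu\rho$ adds at most the constant $\cost_\lambda(\varepsilon)+\cost_\rho(\varepsilon)$.
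\end{proof}

\subsection{Walks along a Spine}

A \emph{spine} is a word $X_m\cdots X_1Y_1\cdots Y_m$ with $X_i=c_iu_i$ and $Y_i=v_ir_i$, where $c_i$ is a call, $r_i$ is a return, and $u_i,v_i$ are well-matched. The $X_i$ and $Y_i$ are its \emph{pieces}, and $u_i,v_i$ are their \emph{bodies}. For each piece $X$ we are given the set of nonterminals that derive its body. We are also given a table $f(X,\cdot)$ on types, with values in $[0,\infty]$, such that
\begin{itemize}
\item[(F1)] $\cost_\lambda(X)\le f(X,\lambda)$;
\item[(F2)] $f(X,\tau(A))\le\kappa+1$ if the body of $X$ is in $L(A)$.
\end{itemize}

A \emph{walk} moves among triples $(i,j,q)$ with $0\le i,j\le m$ and $q\in\Q$. It has four kinds of step.
\begin{itemize}
\item A \emph{jump} goes from $(i,j,q)$ to $(i,j,q')$, where $q\leadsto q'$.
\item A \emph{left step} of type $\lambda$ goes from $(i-1,j,\mu)$ to $(i,j,\lambda\mu)$ and has weight $f(X_i,\lambda)$.
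\item A \emph{right step} of type $\rho$ goes from $(i,j-1,\mu)$ to $(i,j,\mu\rho)$ and has weight $f(Y_j,\rho)$.
\item A \emph{joint step} goes from $(i-1,j-1,B)$ to $(i,j,A)$. It requires $A\der c_iA_1BA_2r_j$ for some $A_1,A_2$ with $u_i\in L(A_1)$ and $v_j\in L(A_2)$.
\end{itemize}
The \emph{weight} of a walk is the total weight of its left and right steps. A \emph{defect} is any step that is not joint. The \emph{price} is the weight plus $\kappa$ times the number of defects. A \emph{$q$-walk} leads from $(0,0,1)$ to $(m,m,q)$, where $1$ is the identity of $\M$. By Lemma~\ref{lem:rules} and (F1),
\begin{equation}\label{eq:sound}
\cost_q(X_m\cdots X_1Y_1\cdots Y_m)\le\text{the price of any $q$-walk}.
\end{equation}

\begin{lemma}\label{lem:spine}
Under the assumption of Theorem~\ref{thm:red}, for $m\le n$, one can find in time $O(\alpha m\log n)$ a $q$-walk for every state $q$ that has one of finite weight, with the following guarantee. For every $q$-walk $W$ with $e$ defects, the price of the walk found is at most $\mathrm{weight}(W)+O(\beta\log n)(e+1)$.
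\end{lemma}

The coefficient of $\mathrm{weight}(W)$ is exactly one. This is what allows the lemma to be used recursively.

\paragraph{Algorithm.} Call $\lambda$ \emph{left-neutral} for a component $C$ if $\lambda\mu\in C$ for some type $\mu\in C$, and define \emph{right-neutral} symmetrically. Let $g_C(X_i)$ be the least $f(X_i,\lambda)$ over left-neutral $\lambda$, and define $g_C(Y_j)$ symmetrically. We use one observation repeatedly:
\begin{itemize}
\item[$(\ast)$] From any state of $C$, a walk can consume the next piece on either side with any type neutral on that side, and then return to any state of $C$. This takes a jump, one step and another jump.
\end{itemize}
A \emph{transition} is a step between different components. A walk never returns to a component, so it has fewer than $|\Q|$ transitions. They cut it into \emph{phases}, each inside one component.

We build a graph on the vertices $(a,a,q)$. Each arc stands for a walk, and its length is the price of that walk. There are three kinds of arc.

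\emph{Jumps.} Every jump is an arc.

\emph{Aligned arcs.} Take a dyadic interval $(a,a']\subseteq(0,m]$ and a component $C$. Form the alignment instance on this interval in which $R_{ij}$ holds the pairs $(B,A)\in C\times C$ that permit a joint step on $X_i,Y_j$. Solve it within a factor $\beta$. Traverse each segment by a jump followed by joint steps, and consume each uncovered piece $X$ by $(\ast)$ with weight $g_C(X)$. For all $q,q'\in C$ this gives an arc from $(a,a,q)$ to $(a',a',q')$ of length at most
\begin{equation}\label{eq:arc}
\sum_{X\text{ uncovered}}g_C(X)+O(\text{cost of the alignment}).
\end{equation}

\emph{Plain arcs.} Take a power of two $\ell<2m$, a multiple $a<m$ of $\ell$, and $a'=\min(m,a+s\ell)$ with $1\le s\le|\Q|$. For all $q,q'$, find a walk from $(a,a,q)$ to $(a',a',q')$ that has minimum weight among walks without joint steps and has $O(a'-a)$ defects.

Such a walk can be found in time $O(a'-a)$. Try each of the $O(1)$ possible sequences of transitions, specifying the kind, end states and type of each. The left pieces must then be assigned, in order, to the phases and to the left transitions. A piece assigned to a phase in $C$ has weight at least $g_C$. The same holds on the right. By $(\ast)$, any two such assignments can be combined into a walk that attains these weights with $O(1)$ defects per piece. So the two sides are optimized independently, each by a linear-time dynamic program.

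Finally, compute shortest paths from $(0,0,1)$. The graph has $O(m)$ arcs, and their intervals have total length $O(m\log 2m)$. This gives the running time.

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:spine}]
Fix $W$. Let $p(X)$ be the weight that $W$ pays for the piece $X$, which is zero if $X$ is consumed by a joint step. All points of $W$ have $|i-j|\le e$.

\emph{Removing the joint steps.} Replace each joint step from $B$ to $A$ by a jump to $\tau(B)$, a left step of type $\tau(A_1)$, a right step of type $\tau(A_2)$, and a jump to $A$. The last jump is legal because $A_1BA_2\in\dn A$. By (F2), the resulting walk $W'$ pays at most $p(X)+\kappa+1$ for each piece $X$. Its points have $|i-j|\le e+1$.

\emph{Returning to the diagonal.} A transition of $W'$ from $(i,j)$ to $(i',j')$ \emph{blocks} the integers $a$ with $\min(i,j)<a<\max(i',j')$. These are at most $e+1$ consecutive integers. If $a\in[0,m]$ is not blocked, every transition either ends at a point $\le(a,a)$ or starts at a point $\ge(a,a)$, coordinatewise. Hence some phase starts at a point $\le(a,a)$ and ends at a point $\ge(a,a)$.

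By $(\ast)$, the left and right steps of a phase can be interleaved arbitrarily. Interleave them so that each phase visits all diagonal points between its ends, and call the result $W''$. It visits $(a,a)$ for every unblocked $a$. It has the same transitions as $W'$, and it consumes every piece with the same type and in the same phase or transition.

Let $\ell$ be the least power of two with $\ell\ge\min(e+1,m)$. Each transition blocks at most one multiple of $\ell$ below $m$. Cut $W''$ at its first visit to $(a,a)$, for $a=m$ and for every unblocked multiple $a<m$ of $\ell$. After the last cut only jumps remain, and one jump replaces them.

\emph{Parts containing a transition.} There are fewer than $|\Q|$ of these, and each spans at most $|\Q|\ell=O(e+1)$ indices. Each can be replaced by a plain arc of length at most $\sum p(X)+O(e+1)$, where the sum is over the pieces it consumes.

\emph{The other parts.} These merge into at most $|\Q|$ stretches, each inside one phase. Split the index range of a stretch in component $C$ into $O(\log n)$ dyadic intervals, and let $I$ be one of them. Every piece $X$ with index in $I$ is consumed by $W'$ within that phase. Thus $g_C(X)\le p(X)+\kappa+1$.

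Consider the joint steps of $W$ whose two indices lie in $I$. They all start in $C$, and all but possibly the last end in $C$. Discard the last one. The others form at most $e+1$ consistent segments of the instance for $I$ and $C$. Apart from the two pieces of the discarded step, an uncovered piece is either consumed by a defect or has its index within $e$ of an end of $I$. So the instance has optimum $O(e+1)$. The alignment found has cost $O(\beta(e+1))$, which also bounds its number of uncovered pieces. By \eqref{eq:arc}, the aligned arcs for $I$ and $C$ have length at most $\sum p(X)+O(\beta(e+1))$.

These $O(\log n)$ arcs form a path to $(m,m,q)$, and each piece is counted in exactly one of them.
\end{proof}

\section{The Main Algorithm \& Analysis}\label{sec:main}

The following routine lemma is proved in the appendix.

\begin{lemma}\label{lem:pad}
One insertion or deletion changes the number of letters without a partner by at most one. It suffices to prove Theorem~\ref{thm:red} when $L$ consists of well-matched words, $w$ is well-matched, and the first and last letters of $w$ are partners.
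\end{lemma}

A \emph{tree} is a factor of $w$ that runs from a call to its partner. An \emph{atom} is a tree or an internal letter. The interior of a tree is a concatenation of atoms. If some of these are trees, declare a longest one \emph{heavy}. All other trees, including $w$, are \emph{light}. A light tree other than $w$ is at most half as long as its parent. So each letter of $w$, and each gap between letters, lies in $O(\log n)$ light trees.

Following heavy trees downward from a light tree $t$ writes $t$ as a spine $X_m\cdots X_1Y_1\cdots Y_m$, where $m$ is at most the nesting depth. The pairs $c_i,r_i$ are the ends of the trees on this path. We let $u_1$ be the interior of the innermost tree and $v_1$ be empty. The atoms of the bodies are internal letters and light trees. The values $m$ sum to at most $|w|$ over all light trees.

\paragraph{Algorithm.}
\begin{enumerate}
\item For every atom and every body, compute bottom-up the set of nonterminals that derive it. If $w\in L$, return $w$.
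\item Process the light trees $t$ from the inside out.
\begin{enumerate}
\item For each piece $X$ of $t$ and each type $\lambda$, let $f(X,\lambda)$ be one plus the least total price of a partition of the body of $X$ into blocks whose types multiply to $\lambda$. A block is one of the following:
\begin{itemize}
\item a possibly empty sequence of atoms that lies in $L(A)$, with type $\tau(A)$ and price $\kappa$;
\item an internal letter, with type $1$ and price $1$;
\item a light tree $t'$, with any type $\mu$ and price $F(t',\mu)$.
\end{itemize}
\item Apply Lemma~\ref{lem:spine}. Let $F(t,\mu)$ be the price of the $\mu$-walk found, or $\infty$ if there is none.
\end{enumerate}
\item Among the types $\mu$ that fit a pair of an initial and a final state, choose one minimizing $F(w,\mu)$. Return the corresponding repair.
\end{enumerate}

Step~2(a) is a dynamic program that records the product of the finished blocks and the state pair of the current one. It takes $O(1)$ time per atom. Property (F2) holds by taking a single block. Property (F1) and the bound $\cost_\mu(t)\le F(t,\mu)$ follow together by induction, from Lemma~\ref{lem:rules} and \eqref{eq:sound}. The extra $1$ in $f$ pays for deleting the call or return of the piece.

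Hence Step~3 has a word of $L$ within distance $F(w,\mu)+\kappa$ of $w$. To construct it, trace back the choices and carry out the operations in the proof of Lemma~\ref{lem:rules} on linked lists. An application of Lemma~\ref{lem:down} takes time linear in the number of fragments and merges them into one, so this takes linear time overall. The total time is $O(\alpha n\log n)$.

\subsection{Analysis of the Approximation Factor}

Fix $z\in L$ with $k=\ind(w,z)=\ind(w,L)\ge1$, an accepting run on $z$, and an edit script that places each inserted letter in a gap of $w$ or at one of its ends. For a factor $U$ of $w$, let $k(U)$ count the deleted letters of $U$ and the insertions in its interior gaps. Let $\tilde U$ be the factor of $z$ that these edits produce from $U$. Call $U$ \emph{clean} if $k(U)=0$, and \emph{dirty} otherwise.

A type is \emph{admissible} for $U$ if it equals $\tau(B_1\cdots B_h)$, where $B_1,\dots,B_h$ are the state pairs of some disjoint well-matched factors of $\tilde U$, from left to right. We use two properties. Admissible types of adjacent factors multiply to an admissible type of their concatenation. Also, by abstraction, if $\tilde U$ lies inside a well-matched factor of $z$ with state pair $B$, then every type admissible for $U$ fits $B$.

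Fix a light tree $t$. Call $(X_i,Y_j)$ a \emph{good pair} of $t$ if both pieces are clean and $c_i,r_j$ are partners in $z$. A piece in no good pair is \emph{bad}.

\begin{lemma}\label{lem:bad}
The tree $t$ has at most $10k(t)$ bad pieces.
\end{lemma}
\begin{proof}
There are equally many on each side, so we count the left ones. At most $k(t)$ of them are dirty. For a clean bad piece $X_i$, the partner of $c_i$ in $z$ is one of the following:
\begin{itemize}
\item a letter outside $\tilde t$;
\item a letter inserted into $t$;
\item the return $r_j$ of a dirty piece $Y_j$;
\item a surviving letter of a body $u$ of this spine, which then has no partner within $\tilde u$.
\end{itemize}
If $U$ is well-matched, at most $k(U)$ letters of $\tilde U$ lack a partner within $\tilde U$, by Lemma~\ref{lem:pad}. Applying this to $t$ and to the bodies shows that each case occurs at most $k(t)$ times.
\end{proof}

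\begin{lemma}\label{lem:ind}
Every light tree $t$ has an admissible type $\mu_t$ with
\[F(t,\mu_t)\le O(\beta\log n)(k(t)+1)+\sum_{t'}F(t',\mu_{t'}),\]
where $t'$ ranges over the dirty trees among the atoms of the bodies of $t$.
\end{lemma}
\begin{proof}
We argue from the inside out. Let $X$ be a bad piece, and partition its body as follows. Each dirty atom is a block: a deleted internal letter has type $1$, and a dirty tree $t'$ has type $\mu_{t'}$. The clean atoms are grouped into maximal runs with no insertion between them. Each run is a well-matched factor of $z$, and we use its state pair. There are $O(k(X)+1)$ blocks. This gives an admissible type $\lambda_X$ with
\begin{equation}\label{eq:piece}
f(X,\lambda_X)\le O(k(X)+1)+\sum_{t'\text{ a dirty tree atom of the body}}F(t',\mu_{t'}).
\end{equation}

Let $(X_i,Y_j)$ be a good pair. Then $z$ has a factor $c_iu_i\,y\,v_jr_j$ whose ends are partners. Since $u_i$ and $v_j$ are well-matched, so is $y$. Let $B$ and $A$ be the state pairs of $y$ and of the whole factor. By abstraction, the joint step from $B$ to $A$ on $X_i,Y_j$ is legal.

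Partners in $z$ do not cross, so the good pairs increase in both indices. We build a walk that takes their joint steps in order. Whenever it is at $(i,j,\mu)$ with $\mu$ a type, $\mu$ will be admissible for $X_i\cdots X_1Y_1\cdots Y_j$. This holds at $(0,0,1)$.

To reach the next good pair, consume each intervening bad piece $X$ with type $\lambda_X$. The current type is then admissible for a factor whose image lies in the word $y$ of that pair. So it fits $B$, and we jump to $B$ and take the joint step to $A$.

Suppose the following good pair is $(X_{i+1},Y_{j+1})$ and nothing is inserted in the two gaps separating it from $(X_i,Y_j)$. Then its state $B$ equals the current state $A$, and we take its joint step at once. In every other case we jump to the admissible type $\tau(A)$ and continue. After the last good pair we consume the remaining bad pieces, ending in an admissible type $\mu_t$.

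Except for $O(1)$ at the two ends, the defects of this walk can be charged to bad pieces and insertions, $O(1)$ to each. By Lemma~\ref{lem:bad} there are $O(k(t)+1)$ defects. By \eqref{eq:piece}, the weight is at most $O(k(t)+1)+\sum_{t'}F(t',\mu_{t'})$. Lemma~\ref{lem:spine} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Unfold Lemma~\ref{lem:ind} from $t=w$. Apart from $w$, only dirty light trees appear, each at most once, and for these $k(t)+1\le2k(t)$. Each edit lies in $O(\log n)$ light trees. Therefore $F(w,\mu_w)=O(\beta k\log^2n)$. The type $\mu_w$ fits the state pair of $z$, so it is considered in Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:align}, with $n+1$ in place of $n$, in Theorem~\ref{thm:red}. There are $O(n)$ alignment calls, so all of them succeed with probability $1-O(1/n)$. The output belongs to $L$ in any case. The factor is $O(b^2\log^3n)$ and the expected time is $n\,b^2(\log n)^{O(\log_bn)}$. Take $b=\lceil(\log n)^{c/\epsilon}\rceil$ for a sufficiently large absolute constant $c$, or $b=\lceil2^{\sqrt{\log n\log\log n}}\rceil$.
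\end{proof}

\noindent{\bf Note.} Theorem~\ref{thm:main} extends to every real-time pushdown automaton in which the numbers of symbols popped and pushed depend only on the letter read. Make the original letters internal, and follow each by the appropriate numbers of new returns and new calls. The image of the language is visibly pushdown. Distances grow by at most a constant factor, and erasing the new letters turns a repair of the image into a repair of the input.

\section{Deterministic Context-Free Languages}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}.

\paragraph{The language.} A word of $L^*$ consists of sections $1,2,3$, over disjoint alphabets, followed by an end marker. Each section has its own copies of the letters $\star,+,-,\circ,\dagger,\triangledown$, and some \emph{data letters}. A data letter is opening or closing, carries a label in $\{0,1,\#\}$, and belongs to a \emph{channel} $xy\in\{12,23,13\}$. The opening letters of channel $xy$ belong to section $x$, and its closing letters to section $y$. Each section must have the form
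\[+^*\ \star\ \{+,-,\circ,\dagger,\text{data letters}\}^*\ \triangledown^*.\]
The automaton ignores the letters before the mark $\star$. From the mark on, it keeps a signed counter on top of the stack, starting from zero.
\begin{itemize}
\item The letters $+$ and $-$ increment and decrement the counter, and $\circ$ does nothing.
\item The letter $\triangledown$ moves a nonzero counter one step toward zero. The counter must be zero when the section ends.
\item Data letters and $\dagger$ are ignored unless the counter is zero, in which case they are \emph{active}. An active $\dagger$ rejects. An active opening letter is pushed. An active closing letter must pop an opening letter of its own channel, and the two labels must be $(\#,\#)$, $(0,0)$, $(0,1)$ or $(1,0)$.
\end{itemize}
The stack must be empty at the end marker. This automaton is deterministic and real-time.

\paragraph{The word.} Let $a_1,\dots,a_J$ be the $t$-cliques of a graph on $\nu$ vertices, where we may assume $J\ge1$. For a clique $a$, let $\xi(a)\in\{0,1\}^\nu$ be its characteristic vector. Let $\psi(a)$ indicate the vertices that are non-adjacent to some vertex of $a$; these include the vertices of $a$. Then $\xi(a)$ and $\psi(a')$ are orthogonal exactly when $a\cup a'$ is a $2t$-clique. On a given channel, the \emph{opening gadget} of $a$ has labels $\#,\xi(a)_1,\dots,\xi(a)_\nu$. The \emph{closing gadget} has labels $\psi(a)_\nu,\dots,\psi(a)_1,\#$.

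Let $K\ge1$ be an integer and $H=3KJ$. A \emph{sweep}, opening or closing, on a given channel is the word
\[+^K\ \ G_{H+K}\,-\ \ G_{H+K-1}\,-\ \cdots\ G_{-K}\,-\ \ +^{H+K+1}.\]
Here $G_h$ is the corresponding gadget of $a_i$ if $h=3Ki$ with $1\le i\le J$, and is $\dagger$ otherwise. Each section of $w$ consists of the header $+^H$, then $\circ^K$, then two groups of $K$ sweeps, then $\triangledown^H$. The groups are, in order:
\begin{itemize}
\item section 1: opening on channel $13$, opening on channel $12$;
\item section 2: closing on channel $12$, opening on channel $23$;
\item section 3: closing on channel $23$, closing on channel $13$.
\end{itemize}
The word $w$ ends with the end marker and contains no $\star$. Its length is $n=O(K^2J+KJ\nu)$. Within a section, every occurrence of $G_h$ is preceded by exactly $h$ more plus signs than minus signs. We call $h$ its \emph{level}.

\begin{lemma}\label{lem:gap}
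If the graph has a $3t$-clique, then $\ed(w,L^*)\le3$. Otherwise $\ed(w,L^*)\ge K/6$.
\end{lemma}
\begin{proof}
Suppose $a_{i_1}\cup a_{i_2}\cup a_{i_3}$ is a $3t$-clique. In section $x$, insert the mark after $3Ki_x$ letters of the header. In every sweep, exactly the gadget of $a_{i_x}$ is then active. All pops succeed, and the word is accepted.

Conversely, let $z\in L^*$ arise from $w$ by $e<K/3$ insertions and deletions. A sweep or gadget is \emph{intact} if none of its letters is deleted and nothing is inserted inside it. In section $x$, some letter $\circ$ survives, so the mark precedes all surviving letters of the sweeps. Let $\theta_x\in[0,H]$ be the number of surviving header letters before the mark. An edit changes the count of plus signs minus minus signs by at most one. So when a surviving letter of level $h$ is read, the counter is within $e$ of $h-\theta_x$.

Throughout an intact sweep, the counter at level $h$ therefore equals $h-\theta'$, for some $\theta'$ with $|\theta'-\theta_x|\le e$. As $\theta'\in[-K,H+K]$, the block $G_{\theta'}$ exists and is active. It cannot be $\dagger$, so $\theta'=3Ki_x$ for some $i_x$. Every section has an intact sweep, and gadget levels are $3K$ apart. Hence $i_x$ is well defined, and every surviving active data letter of section $x$ belongs to a gadget of $a_{i_x}$.

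Fix a channel $xy$. At least $K-e$ of its opening sweeps are intact, and each pushes a gadget of $a_{i_x}$. The symbols $\#$ of these gadgets are popped by distinct closing letters $\#$. At most $e$ of those letters are inserted, and at most $e$ belong to gadgets that are not intact. Since $K-e>2e$, one of them ends an intact closing gadget. This gadget is active throughout and belongs to $a_{i_y}$.

Its first $\nu$ letters pop $\nu$ symbols of channel $xy$ that lie directly above the opening $\#$. All pushes on this channel precede all pops on it. So these symbols are the bits $\xi(a_{i_x})$ that were pushed with that $\#$. Thus $\xi(a_{i_x})$ is orthogonal to $\psi(a_{i_y})$. This holds on all three channels, which gives a $3t$-clique.

Without a $3t$-clique we therefore have $\ind(w,L^*)\ge K/3$, and so $\ed(w,L^*)\ge K/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $K=\nu^s$ with $s=\lfloor\delta t/(1-2\delta)\rfloor+1$. Since $J\le\nu^t$, the word has length $n=O(\nu^{t+2s})$ and can be built within the same time bound. We have $\delta(t+2s)<s$, so $3n^\delta<K/6$ for large $\nu$. By Lemma~\ref{lem:gap}, the estimate decides whether there is a $3t$-clique. The time bound follows from $t+2s\le t/(1-2\delta)+2$. If $c<(1-2\delta)\omega$, the resulting exponent is less than $\omega t$ for large $t$.
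\end{proof}

\section{Conclusion}

Near-linear-time repair is possible whenever the letters determine the movement of the stack. Once the movement may also depend on the configuration, the problem can be as hard as for general grammars, even for deterministic automata.

Several questions remain. Our factor is polylogarithmic. A constant-factor algorithm for alignment instances, perhaps by the methods of \cite{oai}, would lower it to $O(\log^2n)$ through Theorem~\ref{thm:red}. Our constants depend on the size of the monoid $\M$, which can be very large compared with the automaton. Finally, the two theorems settle the two classes as wholes, and do not classify each deterministic language. A notable case left open is the two-sided Dyck language, whose edit distance is, up to a constant factor, the RNA folding distance studied in \cite{dks}.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:down}]
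Say that $A$ \emph{reaches} $B$ if $B\in\dn A$, and let $[A]$ be the class of $A$ under mutual reachability. We use induction on the order of these classes. Put
\[\mathit{Left}=\{B:BA\in\dn A\},\qquad\mathit{Right}=\{B:AB\in\dn A\}.\]
Let $\mathit{Mid}$ be the union of $\{\varepsilon\}$, the class $[A]$, and the products $\dn B_1\cdots\dn B_j$ over all rules whose left side is in $[A]$ and whose right-side nonterminals $B_1,\dots,B_j$ are all outside $[A]$. We claim that
\[\dn A=\mathit{Left}^*\cdot\mathit{Mid}\cdot\mathit{Right}^*.\]

Consider a derivation tree of a sentential form of $A$. If two incomparable nodes have labels in $[A]$, then $AA\in\dn A$. In that case every nonterminal reached by $A$ is in $\mathit{Left}$. Otherwise the nodes labelled in $[A]$ form a path from the root. The nonterminal leaves to the left of its last node are in $\mathit{Left}$, those to the right are in $\mathit{Right}$, and those in its subtree spell a word of $\mathit{Mid}$. The expression is closed under subsequences, so it contains $\dn A$.

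For the converse, recall that every nonterminal derives a terminal word. We can therefore fix derivations with terminal words $x,y,z$ as follows: $A\der xByAz$ for each $B\in\mathit{Left}$, $A\der xAyBz$ for each $B\in\mathit{Right}$, and $A\der xA'y$ for each $A'\in[A]$. Given a word of the expression, apply the first kind to its $\mathit{Left}$ letters from left to right. Then apply the second kind to its $\mathit{Right}$ letters from right to left. Finally derive the middle part, using the third kind and the induction hypothesis, or a fixed terminal word if the middle part is empty.

The induction has bounded depth and $j\le2$, so $O(h+1)$ terminal letters are added in total. A word can be parsed according to a fixed regular expression in linear time, which gives the time bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
Let the height of a word be its number of calls minus its number of returns. Let $i(u)$ and $j(u)$ count the returns and the calls of $u$ that have no partner. If $h$ is the minimum height of a prefix of $u$, then $i(u)=-h$ and $j(u)=\mathrm{height}(u)-h$. Inserting a call raises $\mathrm{height}(u)$ by one and raises $h$ by zero or one. Inserting a return lowers them in the same way. So an insertion or deletion changes at most one of $i(u)$ and $j(u)$, by one. This proves the first claim.

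Add a new call $\langle$ and a new return $\rangle$, and let $u^\circ=\langle^{i(u)+1}\,u\,\rangle^{j(u)+1}$. This word is well-matched, has length at most $2|u|+2$, and its ends are partners. Let $L^\circ$ consist of the well-matched words $\langle^i\,u\,\rangle^j$ with $u\in L$. It is visibly pushdown: simulate the automaton for $L$, treat a symbol pushed by $\langle$ as the empty stack, and let $\rangle$ pop any symbol.

By the first paragraph, $\ind(w^\circ,L^\circ)\le2\,\ind(w,L)$. Erasing the new letters from any $z\in L^\circ$ gives a word of $L$ within distance $\ind(w^\circ,z)$ of $w$. So it suffices to repair $w^\circ$ with respect to $L^\circ$.
\end{proof}

\end{document}
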